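# Tracing Nash equilibria in hidden monotone games without access to the hidden layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many non-convex games in machine learning are monotone games in disguise: the players choose parameters, and their losses depend on these only through latent strategies. Existing methods for general hidden monotone games emulate an algorithm in the latent space, so they must evaluate the representation map or its Jacobian. We show that this access is unnecessary. Each player needs only an *anchor*, a function of her own parameters that is strongly convex in her latent strategy. In a strongly monotone game, her loss against a frozen copy of her opponents is one. For smooth, well-conditioned representations, unpreconditioned extra-gradient play with a fading anchor converges globally in its last iterate. The rate is $O(1/t)$ in monotone games and geometric in strongly monotone games, as when nothing is hidden. For *arbitrary* unknown representations of a smooth latent game, a variant of fictitious play finds an approximate equilibrium with polynomially many calls to a single-agent training routine. Without an anchor, exponentially many calls can be necessary.

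## 1. Introduction

When strategies are encoded by neural networks or policies, even a well-behaved game becomes non-convex in the variables that the players control. Hidden games, introduced in [1, 2], model this situation: a convex latent game is played through a nonlinear layer of control variables. Building on the natural gradient flow of [3], Sakos, Vlatakis-Gkaragkounis, Mertikopoulos and Piliouras [4] gave the first convergent algorithm for general hidden *monotone* games.

Their method multiplies each gradient by $(J^\top J)^+$, where $J$ is the Jacobian of the representation map. This cancels the control layer to first order. D'Orazio et al. [5] replace the pseudo-inverse by a least-squares surrogate, which requires evaluating the representation and the latent gradient field. In both cases, the algorithm sees the latent layer.

A single agent needs no such access. Under hidden convexity, ordinary gradient methods find a global minimum even if the transformation is unknown [6]. For games, the same recipe can diverge (Example 3.1). This leads to the following question:

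> *Does a hidden monotone structure make a game tractable when the players cannot observe it, and can only train on their own losses?*

Earlier answers rely on additional structure. Two-player zero-sum games can be treated through two-sided Polyak–Łojasiewicz conditions [7, 8, 9], which use the min-max value as a potential. A general-sum monotone game has no such value. Chao and Etesami [10] study general-sum games under a player-wise Polyak–Łojasiewicz condition in place of monotonicity. Finally, gradient descent emulates latent mirror descent for certain representations, but this needs a restrictive compatibility condition on $J$ [11, 12].

**Our results & techniques.** We give a positive answer for any number of players, by means of the tracing procedure of Harsanyi and Selten [13]. Each player minimizes $(1-\lambda)\times\text{loss}+\lambda\times\text{anchor}$, and $\lambda$ decreases slowly from $1$ to $0$.

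1. Anchors can be built from the losses alone in every strongly monotone game. The same holds in every smooth compact monotone game with no payoff-irrelevant direction (Proposition 1).
2. For regular representations, including those of [4], *traced extra-gradient* has last-iterate rate $O(1/t)$ in monotone games and a geometric rate in strongly monotone games (Theorems 1 and 2). It allows constraints, over-parametrization and noise (Theorem 3). For merely monotone games, the guarantee of [4] concerns instead a latent average that cannot in general be computed.
3. For arbitrary representations, which may even be discontinuous, *traced fictitious play* reduces equilibrium computation to polynomially many single-agent problems (Theorem 4).
4. Without an anchor, no such reduction exists, even for bilinear games (Theorem 5).

Two observations drive the proofs. First, averaging *loss functions* commutes with every change of variables, whereas averaging strategies does not. The tracing path is therefore the same for all representations. Second, near this path the unknown representation causes only higher-order errors. We quantify this in Lemma 2 for gradient play and in Lemma 4 for fictitious play.

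Several ingredients are known. Extra-gradient with vanishing regularization has rate $O(1/t)$ in ordinary monotone problems [14, 15], and our residual-tracking argument is close to that of Chen [15]. The reuse of a normal vector in the extrapolation step appears in [16, 17]. Latent regularizers are used for zero-sum games in [8]. Ghosh [18] shows that best-response dynamics in strongly monotone games converge locally but can cycle globally. Those dynamics average latent strategies, so they are unavailable here.

## 2. Problem setup and preliminaries

Each player $i\in\{1,\dots,N\}$ chooses a control $\theta_i\in\Theta_i$ and incurs a loss $\ell_i(\theta)$, where $\theta\in\Theta=\prod_i\Theta_i$.

**Definition 1.** The game has a *hidden structure* if $\ell_i=f_i\circ\chi$ for all $i$, where:

1. $\chi(\theta)=(\chi_i(\theta_i))_i$, and $\chi_i$ maps $\Theta_i$ onto a dense subset of a closed convex set $\mathcal X_i\subseteq\mathbb R^{d_i}$;
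2. each $f_i$ is continuously differentiable near $\mathcal X=\prod_i\mathcal X_i$.

Unlike the definition in [4], this places no smoothness or rank condition on the *representation* $\chi$.

Let $g_i=\nabla_{x_i}f_i$ and $g=(g_i)_i$. The hidden game is *$\alpha$-strongly monotone* if

$$\langle g(x)-g(x'),x-x'\rangle\ge\alpha\|x-x'\|^2\qquad\text{for all }x,x'\in\mathcal X,$$

and *monotone* if this holds with $\alpha=0$. Varying one block shows that $f_i$ is then $\alpha$-strongly convex, respectively convex, in $x_i$. Throughout, the game is monotone and has a latent equilibrium, that is, a point $x^*\in\mathcal X$ with

$$\langle g(x^*),x-x^*\rangle\ge0\qquad\text{for all }x\in\mathcal X.\tag{SVI}$$

Gradient methods require more of $\chi$.

**Definition 2.** The representation is *$(\beta,\sigma)$-regular* if:

1. each $\Theta_i$ is a closed convex subset of a Euclidean space;
2. $\chi$ is $C^1$ near $\Theta$, and its Jacobian $J$ is $\beta$-Lipschitz on $\Theta$;
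3. for all $\theta\in\Theta$ and $z\in\mathcal X$, some $\zeta\in\Theta$ satisfies

$$\chi(\zeta)=z,\qquad\|\zeta-\theta\|\le\|z-\chi(\theta)\|/\sigma.\tag{1}$$

**Example 2.1.** In [4], $\Theta$ is a Euclidean space, $J$ is Lipschitz, and $JJ^\top\succeq\sigma^2I$. Following $\dot\zeta=J(\zeta)^+(z-\chi(\theta))$ from $\theta$ for unit time gives (1).

**Example 2.2.** Let each player control her own finite discounted Markov decision process, with a full-support initial law. Let $\theta_i$ be her policy and $x_i$ its occupancy measure. The inverse map $\theta_i(a|s)=x_i(s,a)/\sum_{a'}x_i(s,a')$ is Lipschitz, so $\chi$ is regular. It is unknown if the transitions are.

**Example 2.3.** Softmax maps and interpolating ReLU networks fit Definition 1 but need not be regular. They are covered by Theorem 4.

**Notation.** Norms are Euclidean. We write $x=\chi(\theta)$, $x'=\chi(\theta')$, and so on. In the regular case, $v=(\nabla_{\theta_i}\ell_i)_i=J^\top(g\circ\chi)$ is the control gradient field, $\Pi$ is the projection onto $\Theta$, and $\mathrm{NC}(\theta)$ is the normal cone of $\Theta$ at $\theta$.

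## 3. Anchors and tracing

### 3.1. Continuous-time intuition

Strong monotonicity does not make gradient play converge in the control layer.

**Example 3.1.** Identify $\mathbb R^2$ with $\mathbb C$, and let

$$f_1=-f_2=\tfrac\alpha2|x_1|^2+\langle x_1,x_2\rangle-\tfrac\alpha2|x_2|^2,\qquad\chi_j(\theta_j)=\theta_j\,e^{-\mathrm i\alpha\log(1+|\theta_j|^2)}.$$

The game is $\alpha$-strongly monotone and $\chi$ is regular. On the set $\{\theta_2=\mathrm i\theta_1\}$ we have $g_j=(\alpha+\mathrm i)x_j$, so by rotational symmetry this set is invariant under $\dot\theta=-v(\theta)$. The common radius $r=|\theta_j|$ obeys $\dot r=\alpha r(r^2-1)/(r^2+1)$. Gradient play therefore cycles at $r=1$ and diverges for $r>1$.

This failure occurs only far from equilibrium. Consider an unconstrained, $\alpha$-strongly monotone game with regular $\chi$ and $C^2$ data. Since $\nabla v=J^\top(\nabla g)J+\sum_kg_k\nabla^2\chi_k$, where $k$ ranges over latent coordinates, gradient play satisfies

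$$\tfrac12\tfrac{d}{dt}\|v\|^2\le-\big(\alpha\sigma^2-\beta\|v\|/\sigma\big)\|v\|^2.$$

So a small residual contracts. Our plan is to start from a game that the players can solve separately, and to deform it so slowly that the residual stays small. The deformation must preserve a monotone structure that nobody can see.

### 3.2. The traced game

**Definition 3.** An *anchor* of modulus $\alpha>0$ for player $i$ is a function $a_i=h_i\circ\chi_i$, where $h_i$ is $C^1$ near $\mathcal X_i$ and $\alpha$-strongly convex on $\mathcal X_i$.

The player uses only $a_i$, never its factorization. If $\chi_i$ is known, then $\frac12\|\chi_i\|^2$ is an anchor. Otherwise her losses can supply one.

**Proposition 1** (Anchors from losses).

**(a)** *If $f_i(\cdot;x^0_{-i})$ is $\alpha$-strongly convex, where $x^0=\chi(\theta^0)$, then $\ell_i(\cdot;\theta^0_{-i})$ is an anchor of modulus $\alpha$. In an $\alpha$-strongly monotone game, every $\theta^0$ qualifies.*

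**(b)** *Let $\mathcal X$ be compact and $f_i$ be $C^2$. Suppose that for every $x_i\in\mathcal X_i$ and every unit vector $u$ parallel to the affine hull of $\mathcal X_i$, some $x_{-i}$ gives $\partial_uf_i(x)\ne0$ or $\partial_u^2f_i(x)\ne0$. If the profiles $\theta^1,\theta^2,\dots$ have dense images in $\mathcal X$, then $\sum_{k\le n}\exp\ell_i(\cdot;\theta^k_{-i})$ is an anchor for all large $n$.*

Part (b) covers hidden Matching Pennies and Rock–Paper–Scissors with no added regularization.

From now on, fix anchors of modulus $\alpha$, and put $a=\sum_ia_i$ and $h=\sum_ih_i$. For $\lambda\in[0,1]$, the *traced game* has losses and gradient fields

$$\ell_i^\lambda=(1-\lambda)\ell_i+\lambda a_i,\qquad g^\lambda=(1-\lambda)g+\lambda\nabla h,\qquad v^\lambda=(1-\lambda)v+\lambda\nabla a.$$

With the anchor in (a), each player faces a frozen copy of her opponents with probability $\lambda$. This is the linear tracing procedure of [13].

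We treat two regimes together:

- In the *monotone regime*, set $m(\lambda)=\lambda$.
- In the *strongly monotone regime*, $g$ is $\alpha$-strongly monotone (decrease $\alpha$ if needed), and we set $m(\lambda)=1$.

In both, $g^\lambda$ is $\alpha m(\lambda)$-strongly monotone. For $\lambda>0$, its variational inequality therefore has a unique solution $p(\lambda)$ [19, Thm. 2.3.3]. Set $p(0)=x^*$.

**Lemma 1.** *The path $p$ is bounded. For $\lambda\in(0,1]$ and $\lambda'\in[0,1]$,*

$$\|p(\lambda)-p(\lambda')\|\le\frac{|\lambda-\lambda'|}{\alpha m(\lambda)}\,\|(g-\nabla h)(p(\lambda'))\|.$$

### 3.3. Two tracing algorithms

For regular representations, *traced extra-gradient* is the recursion

$$\begin{aligned}\theta_{t+1/2}&=\Pi\big(\theta_t-\gamma(V_t+n_t)\big),\\ \theta_{t+1}&=\Pi\big(\theta_t-\gamma V_{t+1/2}\big),\\ n_{t+1}&=(\theta_t-\theta_{t+1})/\gamma-V_{t+1/2}.\end{aligned}\tag{TEG}$$

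Here $V_t$ and $V_{t+1/2}$ are the values, or estimates, of $v^{\lambda_t}$ at $\theta_t$ and $\theta_{t+1/2}$. The update splits across players, and $n_{t+1}\in\mathrm{NC}(\theta_{t+1})$. Without constraints, $n_t=0$ and (TEG) is the usual extra-gradient step in the traced game.

For arbitrary representations, *traced fictitious play* runs in epochs $k=1,2,\dots$. Epoch $k$ starts from the last profile $\theta_0$ of the previous epoch (any profile if $k=1$), with belief $\pi_1=\delta_{\theta_0}$. In rounds $t=1,\dots,T_k$,

$$\begin{aligned}&\theta_{i,t}\ \text{minimizes}\ \ \mathbb E_{\theta\sim\pi_t}\,\ell_i^{\lambda_k}(\,\cdot\,;\theta_{-i})\ \ \text{over }\Theta_i\text{ up to error }\tau_k/N,\\&\pi_{t+1}=(1-\gamma_k)\pi_t+\gamma_k\delta_{\theta_t}.\end{aligned}\tag{TFP}$$

Each round asks every player to solve one single-agent problem, by any method.

## 4. Convergence analysis and results

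### 4.1. Merit functions

We use the *residual* and the *Nash gap*,

$$\mathrm{Res}(\theta)=\min_{n\in\mathrm{NC}(\theta)}\|v(\theta)+n\|,\qquad\mathrm{Gap}(\theta)=\sum_i\Big[\ell_i(\theta)-\inf_{\theta_i'\in\Theta_i}\ell_i(\theta_i';\theta_{-i})\Big].$$

The gap accounts for all deviations, not only local ones. By convexity of each $f_i$ in $x_i$,

$$\mathrm{Gap}(\theta)\le\sup_{z\in\mathcal X}\langle g(x),x-z\rangle.\tag{2}$$

In strongly monotone games we measure $\|\chi(\theta)-x^*\|$.

### 4.2. Results for gradient feedback

Suppose that $\chi$ is $(\beta,\sigma)$-regular, and fix $b>0$ with $b\ge\beta/(2\sigma)$. Let $\mathcal U$ be the set of points of $\Theta$ within distance $1/b$ of $\chi^{-1}(p((0,1]))$.

**Assumption 1.** The representation is regular. On $\mathcal U$, the fields $v$ and $\nabla a$ are $L$-Lipschitz and $\|v-\nabla a\|\le H$, where $L\ge\alpha\sigma^2$ and $H>0$.

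Such constants exist whenever $J$ is bounded and $g,\nabla h$ are Lipschitz on bounded sets, since $\chi(\mathcal U)$ is then bounded by Lemma 1. Put

$$K=\frac{L}{\alpha\sigma^2},\qquad R=\frac{H}{\alpha\sigma^2},\qquad A=\max\{1,64bR\}.$$

These are a condition number, a length scale, and a measure of the curvature of $\chi$. We run (TEG) with

$$\gamma=\frac1{4L},\qquad\lambda_1=1,\qquad\lambda_{t+1}=\lambda_t-\frac{m(\lambda_t)}{32K}\min\Big\{\lambda_t,\frac{m(\lambda_t)}A\Big\}.\tag{3}$$

The starting pair must satisfy $n_1\in\mathrm{NC}(\theta_1)$ and $\|\nabla a(\theta_1)+n_1\|\le H/A$. The players reach such a pair from *any* profile by gradient descent on their own anchors, which converges geometrically (Lemma B.1). Theorems 1–3 use this tuning and initialization. Their bounds depend on $N$ and on the dimensions only through the stated constants.

**Theorem 1** (TEG in hidden monotone games). *Under Assumption 1, with exact gradients and the monotone schedule,*

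$$\mathrm{Res}(\theta_t)\le\frac{64ALR}{t}.$$

*If $\mathcal X$ is bounded, then also $\mathrm{Gap}(\theta_t)\le64ALR\,\mathrm{diam}(\mathcal X)/(\sigma t)$.*

**Theorem 2** (TEG in hidden strongly monotone games). *Under Assumption 1, with exact gradients in the strongly monotone regime,*

$$\|\chi(\theta_t)-x^*\|\le2\sigma R\,\exp\Big(A-\frac{t-1}{32K}\Big).$$

By Proposition 1(a), Theorem 2 uses nothing but gradients of the players' own losses. Relative accuracy $\varepsilon$ takes $O(KA+K\log(1/\varepsilon))$ steps, and the first term does not depend on $\varepsilon$. The orders $1/t$ and $K\log(1/\varepsilon)$ match the standard first-order lower bounds for $\chi=\mathrm{id}$ [14, 20].

**Theorem 3** (TEG with stochastic gradients). *Let Assumption 1 hold. Suppose that independent unbiased estimates of $v^\lambda$, with variance at most $s^2$, are available on $\mathcal U$. For $\varepsilon,\delta\in(0,1)$, (TEG) with suitable mini-batches achieves the following with probability at least $1-\delta$:*

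- *$\|\chi(\theta_T)-x^*\|\le\varepsilon$ using $O(\delta^{-1}\varepsilon^{-2})$ samples, in the strongly monotone regime;*
- *$\mathrm{Res}(\theta_T)\le\varepsilon$ using $O(\delta^{-1}\varepsilon^{-5})$ samples, in the monotone regime.*

The first bound has the same dependence on $\varepsilon$ as the preconditioned method of [4], although it holds in probability rather than in expectation.

Two lemmas carry the proofs. The first compares the control and latent layers. Its error terms scale with the *residual* and not with the gradient, which need not be small at a constrained equilibrium.

**Lemma 2** (Transfer inequalities). *Let $\chi$ be regular, and let $w=J(\theta)^\top y+n$ for some vector $y$ and some $n\in\mathrm{NC}(\theta)$. For all $\theta'\in\Theta$ and $z\in\mathcal X$,*

$$\langle y,x-z\rangle\le\|w\|\,\|x-z\|/\sigma,\tag{4}$$

$$\langle y,x-x'\rangle\le\langle w,\theta-\theta'\rangle+b\|w\|\,\|\theta-\theta'\|^2,\tag{5}$$

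$$\langle w,\theta'-\theta\rangle\le\|w\|\big(\|x'-x\|/\sigma+b\|\theta'-\theta\|^2\big).\tag{6}$$

The second lemma is the discrete, constrained form of the calculation in Section 3.1. Define

$$\kappa(\lambda)=\frac{m(\lambda)}{4K},\qquad\rho(\lambda)=H\min\Big\{\lambda,\frac{m(\lambda)}A\Big\},\qquad\eta(\lambda)=\frac{\sqrt{\kappa(\lambda)}\,\rho(\lambda)}8.$$

**Lemma 3** (Residual contraction). *Let Assumption 1 hold and fix $\lambda\in(0,1]$. Suppose that $n\in\mathrm{NC}(\theta)$ and $\|v^\lambda(\theta)+n\|\le\rho(\lambda)$. Let $(\theta^+,n^+)$ result from one step of (TEG) whose two gradient errors have norm at most $\eta(\lambda)$. Then $\theta$, the intermediate point and $\theta^+$ lie in $\mathcal U$, and*

$$\|v^\lambda(\theta^+)+n^+\|\le(1-\kappa(\lambda)/4)\,\rho(\lambda).$$

### 4.3. Results for arbitrary representations

We now require nothing of $\Theta$ and $\chi$ beyond Definition 1, and assume smoothness of the latent game only. Write $g(z;x)=(g_i(z_i;x_{-i}))_i$.

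**Assumption 2.** The set $\mathcal X$ is compact, and $\|g\|+\|\nabla h\|\le\bar H$ on $\mathcal X$ for some $\bar H>0$. There are $\bar L\ge\alpha$ and $M>0$ such that, for all $z,z',x,x'\in\mathcal X$,

$$\begin{aligned}\|g(z;x)-g(z';x')\|&\le\bar L\,(\|z-z'\|+\|x-x'\|),\\ \|g(z;x)-g(z';x)-g(z;x')+g(z';x')\|&\le M\,\|z-z'\|\,\|x-x'\|.\end{aligned}$$

On a compact set, such constants exist whenever the $f_i$ are $C^3$. Put

$$\bar K=\bar L/\alpha,\qquad\bar R=\bar H/\alpha,\qquad\bar A=\max\{1,32M\bar K^2\bar R/\alpha\}.$$

With $\lambda_1=1$, $m_k=m(\lambda_k)$ and $K_k=\bar K/m_k$, we tune (TFP) by

$$\begin{gathered}r_k=\bar R\min\Big\{\lambda_k,\frac{m_k^3}{\bar A}\Big\},\qquad\lambda_{k+1}=\lambda_k-\frac{m_kr_k}{8\bar R},\qquad\gamma_k=\frac1{16K_k^2},\\ T_k=1+\lceil192K_k^3\log(3K_k)\rceil,\qquad\tau_k=\frac{\alpha m_k}2\Big(\frac{r_k}{36K_k^2}\Big)^2.\end{gathered}\tag{7}$$

**Theorem 4** (Reduction to single-agent training). *Let Assumption 2 hold, and let $\chi$ be any representation. For $\varepsilon\in(0,1)$, let $\hat\theta$ be the last profile of the first epoch with $\lambda_k\le\varepsilon$.*

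**(a)** *In the monotone regime, $\mathrm{Gap}(\hat\theta)\le5\bar L\bar R^2\varepsilon$, and the total number of rounds is*
$$O\big(\bar A\bar K^3\varepsilon^{-6}\log(3\bar K/\varepsilon)\big).$$

**(b)** *In the strongly monotone regime, $\|\chi(\hat\theta)-x^*\|\le2\bar R\varepsilon$, and the total number of rounds is*
$$O\big(\bar K^3\log(3\bar K)\,[\bar A+\log(1/\varepsilon)]\big).$$

*The implied constants are absolute. The relative tolerances $\tau_k/(\alpha\bar R^2)$ are at least inverse-polynomial in $\bar K$, $\bar A$ and $1/\varepsilon$.*

No constant in Theorem 4 involves $\chi$. Hence any architecture that can be trained efficiently on these single-agent problems can also be trained efficiently to a Nash equilibrium. The key step is the following.

**Lemma 4** (One epoch). *Under Assumption 2 and (7), if epoch $k$ starts with $\|x_0-p(\lambda_k)\|\le r_k$, then it ends with $\|x_{T_k}-p(\lambda_k)\|\le r_k/2$.*

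Our last result shows that anchors cannot be dropped from Theorem 4(a). It embeds the known "larger number" game [21, 22] in a well-conditioned latent space.

**Theorem 5** (Anchors are necessary). *For every integer $q\ge1$, there are a zero-sum latent game $f_1=-f_2=\langle x_1,x_2\rangle$ on convex subsets of the unit ball, a random representation, and an exact best-response oracle for finitely supported beliefs, with the following property. Every randomized algorithm that makes finitely many loss evaluations and at most $2^q-2$ oracle calls almost surely outputs a profile with Nash gap $2/q$.*

With the anchors $\frac12\|\chi_i\|^2$, Theorem 4 achieves a smaller gap in these games in $\mathrm{poly}(q)$ rounds.

## 5. Conclusion

A hidden monotone structure can be exploited without being observed. A slowly fading anchor replaces preconditioning, retains the optimal deterministic orders of convergence, and reduces equilibrium computation to single-agent training for every representation.

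One case is not settled. In a merely monotone game with an unknown representation, the modulus supplied by Proposition 1(b) depends on the instance. We do not know whether gradient feedback permits polynomial bounds that are independent of any anchor. We also do not claim that the exponents $5$ and $6$ in Theorems 3 and 4 are optimal.

## Appendix A. Omitted proofs from Section 3

**Proof of Proposition 1.** Part (a) follows by taking $h_i=f_i(\cdot;x^0_{-i})$.

For (b), the second derivative of $\exp f_i(\cdot;x^k_{-i})$ along $u$ is $e^{f_i}[\partial_u^2f_i+(\partial_uf_i)^2]$. Both terms are nonnegative, by convexity. By the hypothesis, density and continuity, for each pair $(x_i,u)$ the expression is positive for some $k$. The set of pairs is compact, so finitely many indices $k$ suffice. The sum then has second derivatives bounded below by a positive constant. ∎

**Proof of Lemma 1.** Let $p=p(\lambda)$ with $\lambda>0$. We have $\langle g^\lambda(p),p-x^*\rangle\le0$, while monotonicity and (SVI) give $\langle g(p),p-x^*\rangle\ge0$. Hence $\langle\nabla h(p),p-x^*\rangle\le0$. Strong convexity now yields $\|p-x^*\|\le\|\nabla h(x^*)\|/\alpha$.

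With $p'=p(\lambda')$, the two variational inequalities give

$$\alpha m(\lambda)\|p'-p\|^2\le\langle g^\lambda(p'),p'-p\rangle\le\langle g^\lambda(p')-g^{\lambda'}(p'),p'-p\rangle.$$

The bound follows from $g^\lambda-g^{\lambda'}=(\lambda'-\lambda)(g-\nabla h)$. ∎

## Appendix B. Auxiliary results from Section 4

### B.1. Gradient feedback

**Proof of Lemma 2.** Put $\Delta=\theta'-\theta$ and $J=J(\theta)$. We first show that

$$\langle y,x-z\rangle\le-\langle w,\Delta\rangle+\frac{\|w\|}\sigma\|x+J\Delta-z\|.\tag{8}$$

For $s\in(0,1]$, apply (1) at the control $\theta+s\Delta$ with target $x+s(z-x)$. This gives a point $\theta+s\xi_s\in\Theta$ with

$$\chi(\theta+s\xi_s)=x+s(z-x),\qquad\|\xi_s-\Delta\|\le\|x+J\Delta-z\|/\sigma+O(s).$$

Let $\xi$ be a limit point of $\xi_s$ as $s\to0$. Then $J\xi=z-x$ and $\langle n,\xi\rangle\le0$. Consequently

$$\langle y,z-x\rangle=\langle J^\top y,\xi\rangle\ge\langle w,\xi\rangle\ge\langle w,\Delta\rangle-\|w\|\,\|\xi-\Delta\|,$$

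which proves (8).

Taking $\Delta=0$ gives (4). Since $\|x+J\Delta-x'\|\le\frac\beta2\|\Delta\|^2$, taking $z=x'$ gives (5), and taking $z=x$ gives (6). ∎

Combining (4) with strong monotonicity, we obtain for $n\in\mathrm{NC}(\theta)$ and $m(\lambda)>0$

$$\|x-p(\lambda)\|\le\frac{\|v^\lambda(\theta)+n\|}{\alpha m(\lambda)\sigma}.\tag{9}$$

**Lemma B.1** (Initialization). *Let $\chi$ be regular. Let $L_0$ bound both the norm and the Lipschitz constant of $\nabla a$ on the points of $\Theta$ within distance $1$ of the initial sublevel set of $a$. Iterate*
$$\theta^+=\Pi(\theta-\nabla a(\theta)/L_0),\qquad n^+=L_0(\theta-\theta^+)-\nabla a(\theta).$$
*After $t\ge1$ steps, $n\in\mathrm{NC}(\theta)$ and*
$$\|\nabla a(\theta)+n\|^2\le8L_0\Delta_0\Big(1+\frac{\alpha\sigma^2}{4L_0}\Big)^{1-t},$$
*where $\Delta_0$ is the initial value of $a-\min a$.*

The constant $L_0$ is finite under the conditions mentioned after Assumption 1, because sublevel sets of $h$ are bounded.

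*Proof.* Each step has length at most $1$, and $w^+=\nabla a(\theta^+)+n^+$ satisfies $\|w^+\|\le2L_0\|\theta^+-\theta\|$. The descent lemma therefore gives $a(\theta^+)\le a(\theta)-\|w^+\|^2/(8L_0)$. Strong convexity of $h$ and (4) give $a(\theta^+)-\min a\le\|w^+\|^2/(2\alpha\sigma^2)$.

So each step divides $a-\min a$ by at least $1+\alpha\sigma^2/(4L_0)$. The descent inequality converts this into the stated bound. ∎

**Proof of Lemma 3.** Omit the argument $\lambda$ from $m,\kappa,\rho,\eta$. The definitions give

$$\kappa=\gamma\alpha m\sigma^2\le\tfrac14,\qquad b\gamma\rho\le\tfrac\kappa{64}\le\tfrac1{256},\qquad\eta\le\tfrac\rho{16}.\tag{10}$$

Let $\theta'$ be the intermediate point, and let $V,V'$ be the estimates at $\theta,\theta'$. Set

$$w=v^\lambda(\theta)+n,\qquad w^+=v^\lambda(\theta^+)+n^+,\qquad c=\frac{\theta-\theta^+}\gamma,\qquad e=w^+-c=v^\lambda(\theta^+)-V'.$$

Also set $D=\|w-c\|$ and $Y=\|x-x^+\|/(\gamma\sigma)$.

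*Step 1: a priori bounds.* By (9) and (1), the distance from $\theta$ to $\chi^{-1}(p(\lambda))$ is at most $\rho/(\alpha m\sigma^2)\le1/(64b)$. Since $\|\theta'-\theta\|\le\gamma(\rho+\eta)$, both $\theta$ and $\theta'$ lie in $\mathcal U$. Using $\theta=\Pi(\theta+\gamma n)$ and the nonexpansiveness of $\Pi$,

$$\|c\|\le\|n+V'\|\le\rho+L\|\theta'-\theta\|+\eta\le\tfrac54(\rho+\eta)\le\tfrac43\rho.$$

Thus $\theta^+\in\mathcal U$ as well.

Nonexpansiveness also gives $\|\theta^+-\theta'\|\le\gamma\|V+n-c\|\le\gamma(D+\eta)$. Hence

$$\|e\|\le\tfrac14D+\tfrac54\eta.\tag{11}$$

As $D\le\frac73\rho$, it follows that $\|w^+\|\le\|c\|+\|e\|\le2\rho$.

*Step 2: dissipation.* Apply (5) at $\theta$ with $y=g^\lambda(x)$, and at $\theta^+$ with $y=g^\lambda(x^+)$, each time comparing with the other point. Adding the two inequalities and using strong monotonicity,

$$\kappa Y^2\le\langle w-w^+,c\rangle+b\gamma(\|w\|+\|w^+\|)\|c\|^2\le\langle w-w^+,c\rangle+\tfrac1{12}\kappa\rho^2.$$

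We have the identity $\|w^+\|^2=\|w\|^2-2\langle w-w^+,c\rangle-D^2+\|e\|^2$. By (11), $\|e\|^2\le\frac18D^2+\frac{25}{512}\kappa\rho^2$. Therefore

$$\|w^+\|^2\le\big(1+\tfrac\kappa4\big)\rho^2-\big(2\kappa Y^2+\tfrac78D^2\big).\tag{12}$$

*Step 3: a large residual forces dissipation.* Inequality (6) at $\theta^+$ gives $\langle w^+,c\rangle\le\|w^+\|(Y+b\gamma\|c\|^2)$. Since $w^+=c+e$, (10) and (11) yield

$$\|w^+\|\le Y+b\gamma\|c\|^2+\|e\|\le Y+\tfrac14D+\tfrac1{10}\rho.$$

If $\|w^+\|\le\frac9{10}\rho$, the lemma holds. Otherwise $Y+\frac14D\ge\frac45\rho$, and Cauchy–Schwarz gives

$$\tfrac{16}{25}\rho^2\le\big(\tfrac1{2\kappa}+\tfrac1{14}\big)\big(2\kappa Y^2+\tfrac78D^2\big)\le\tfrac3{5\kappa}\big(2\kappa Y^2+\tfrac78D^2\big).$$

The last bracket is thus at least $\kappa\rho^2$. By (12), $\|w^+\|^2\le(1-\frac34\kappa)\rho^2\le(1-\frac\kappa4)^2\rho^2$. ∎

### B.2. Best-response feedback

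We show that, near the tracing path, (TFP) is a small perturbation of discounted mirror descent [23] in the latent space, with the players' own losses as regularizers. The energy function is a modified Fenchel coupling [24].

**Proof of Lemma 4.** Drop the epoch index. In this proof only, write $L=\bar L$, $\nu=\alpha m(\lambda)$, $K=L/\nu\ge1$, $p=p(\lambda)$ and $\eta=r/(36K^2)$. By (7),

$$r\le\frac\nu{32MK^2},\qquad\gamma=\frac1{16K^2},\qquad\tau=\frac{\nu\eta^2}2.$$

Let $\Phi(z;x)=\sum_i[(1-\lambda)f_i(z_i;x_{-i})+\lambda h_i(z_i)]$. This function is $\nu$-strongly convex in $z$. Its gradient $G(z;x)$ in $z$ satisfies $G(z;z)=g^\lambda(z)$.

Put $u(x)=G(p;x)-G(p;p)$. By Assumption 2, $u$ is $L$-Lipschitz, $u(p)=0$, and

$$\|G(z;x)-G(z;p)-u(x)\|\le M\|z-p\|\,\|x-p\|.\tag{13}$$

*Step 1: the mirror process.* The function $\Psi=\Phi(\cdot;p)$ is minimized over $\mathcal X$ at $p$. Define

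$$Q(y)=\arg\min_{z\in\mathcal X}\{\Psi(z)+\langle y,z\rangle\},\qquad E(y)=\Psi(p)-\Psi(Q(y))+\langle y,p-Q(y)\rangle.$$

By strong convexity, $\nabla E(y)=p-Q(y)$ is $(1/\nu)$-Lipschitz. Moreover,

$$\tfrac\nu2\|Q(y)-p\|^2\le E(y)\le\langle y,p-Q(y)\rangle,\qquad E(y)\le\tfrac1{2\nu}\|y\|^2.\tag{14}$$

Let $y_t$ be the $\pi_t$-average of $u\circ\chi$, so that $y_1=u(x_0)$ and $y_{t+1}=(1-\gamma)y_t+\gamma u(x_t)$. Set

$$z_t=Q(y_t),\qquad d_t=\|z_t-p\|,\qquad W_t=E(y_t)+\tfrac\gamma\nu\|y_t\|^2,\qquad\omega=\tfrac\gamma{6K}=\tfrac1{96K^3}.$$

We prove by induction on $t$ that

$$\|x_s-p\|\le2Kr\ \ \text{for }0\le s<t,\qquad W_t\le\nu r^2\Big[\tfrac9{16}K^2(1-\omega)^{t-1}+\tfrac1{72}\Big].\tag{15}$$

For $t=1$, this follows from $\|y_1\|\le Lr$ and (14). Assume it for $t$. Then (14) gives $d_t\le1.1Kr$.

*Step 2: actual play follows the mirror process.* Let $F$ be the $\pi_t$-average of $\Phi(\cdot;x)$, and let $\hat x$ minimize $F$ over $\mathcal X$. The function $F$ is a sum over players, and each $\chi_i$ has dense image. So (TFP) gives $F(x_t)\le F(\hat x)+\tau$, and hence $\|x_t-\hat x\|\le\eta$.

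By (13), $\nabla F(z_t)=\nabla\Psi(z_t)+y_t+\xi$ with $\|\xi\|\le2MKr\,d_t$. The optimality conditions for $\hat x$ and $z_t$ yield

$$\nu\|z_t-\hat x\|^2\le\langle\nabla F(z_t),z_t-\hat x\rangle\le\langle\xi,z_t-\hat x\rangle.$$

It follows that

$$\|x_t-z_t\|\le\eta+\frac{d_t}{16K},\qquad\|x_t-p\|\le\eta+\tfrac{17}{16}d_t\le2Kr.\tag{16}$$

*Step 3: the drift.* Let $S=\langle u(z_t)-y_t,z_t-p\rangle$. Optimality of $z_t$, (13), and strong monotonicity give, in turn,

$$S\ge\langle u(z_t)+G(z_t;p),z_t-p\rangle\ge\langle g^\lambda(z_t),z_t-p\rangle-Md_t^3\ge\tfrac{15}{16}\nu d_t^2.$$

By (14), we also have $E(y_t)\le S+Ld_t^2\le3KS$.

*Step 4: the energy inequality.* Write $u_t=u(x_t)$. Smoothness of $E$ and expansion of the square give

$$\begin{aligned}E(y_{t+1})&\le E(y_t)-\gamma\langle u_t-y_t,z_t-p\rangle+\tfrac{\gamma^2}{2\nu}\|u_t-y_t\|^2,\\ \|y_{t+1}\|^2&=(1-\gamma)\|y_t\|^2+\gamma\|u_t\|^2-\gamma(1-\gamma)\|u_t-y_t\|^2.\end{aligned}$$

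Since $\gamma\le\frac12$, these imply

$$\frac{W_{t+1}-W_t}\gamma\le-S+L\|x_t-z_t\|d_t+\tfrac\gamma\nu\|u_t\|^2-\tfrac\gamma\nu\|y_t\|^2.$$

By (16) and Young's inequality,

$$L\|x_t-z_t\|d_t\le\tfrac3{16}\nu d_t^2+2\nu K^2\eta^2,\qquad\tfrac\gamma\nu\|u_t\|^2\le\tfrac\nu{16}(2d_t^2+3\eta^2).$$

The terms in $d_t^2$ add up to $\frac5{16}\nu d_t^2\le S/3$. Using Step 3,

$$W_{t+1}\le W_t-\gamma\big(\tfrac23S+\tfrac\gamma\nu\|y_t\|^2\big)+3\gamma\nu K^2\eta^2\le(1-\omega)W_t+\omega\,\frac{\nu r^2}{72}.$$

Together with (16), this proves (15) for $t+1$.

Finally, $(1-\omega)^{T-1}\le1/(9K^2)$ by (7). Hence $d_T^2\le(\frac18+\frac1{36})r^2$, so $d_T\le0.4r$. Now (16) gives $\|x_T-p\|\le r/2$. ∎

## Appendix C. Proofs of Theorems 1–5

We use one elementary fact twice. If $\lambda_1=1$ and $\lambda_{t+1}=\lambda_t-c\min\{\lambda_t,1/A\}$ with $0<c<1$, then

$$\lambda_t\le e^{A-c(t-1)}.\tag{17}$$

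Indeed, the concave function $A\lambda+\log\lambda$ starts at $A$ and decreases by at least $c$ in each step.

**Proof of Theorems 1 and 2.** Write $\kappa_t,\rho_t,\eta_t$ for the values at $\lambda_t$. We allow gradient errors of norm at most $\eta_t$ at step $t$, and claim that

$$\|v^{\lambda_t}(\theta_t)+n_t\|\le\rho_t\qquad\text{for all }t.\tag{18}$$

The initialization gives this for $t=1$. Schedule (3) reads $\lambda_t-\lambda_{t+1}=\kappa_t\rho_t/(8H)$. If (18) holds at $t$, Lemma 3 gives $\theta_{t+1}\in\mathcal U$ and

$$\|v^{\lambda_{t+1}}(\theta_{t+1})+n_{t+1}\|\le(1-\kappa_t/4)\rho_t+(\lambda_t-\lambda_{t+1})H=(1-\kappa_t/8)\rho_t.$$

Since $\rho_t\le H\lambda_t$, we have $\lambda_{t+1}\ge(1-\kappa_t/8)\lambda_t$. The function $\rho$ is concave and nondecreasing with $\rho(0)=0$, so $\rho_{t+1}\ge(1-\kappa_t/8)\rho_t$. This proves (18). In particular,

$$\mathrm{Res}(\theta_t)\le\rho_t+\lambda_tH\le2H\lambda_t.\tag{19}$$

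In the monotone regime, $\lambda_{t+1}=\lambda_t-\lambda_t^2/(32KA)$. Thus $1/\lambda_t$ grows by at least $1/(32KA)$ per step, and $\lambda_t\le32KA/t$. As $HK=LR$, (19) is the residual bound of Theorem 1. The gap bound follows from (2) and (4).

In the strongly monotone regime, (9) at $\lambda=0$ and (19) give $\|x_t-x^*\|\le2\sigma R\lambda_t$. Applying (17) with $c=1/(32K)$ proves Theorem 2. ∎

**Proof of Theorem 3.** We may assume $s>0$. Let $T$ be the first time that $2\sigma R\lambda_T\le\varepsilon$ in the strongly monotone regime, or $2H\lambda_T\le\varepsilon$ in the monotone regime. Put $\Sigma=\sum_{t<T}1/\eta_t$. For each of the two estimates at step $t$, average $B_t=\lceil2s^2\Sigma/(\delta\eta_t)\rceil$ samples.

Up to and including the first estimate whose error exceeds $\eta_t$, all query points lie in $\mathcal U$, by Step 1 of the proof of Lemma 3. By Chebyshev's inequality, such an estimate occurs with probability at most $\sum_{t<T}2s^2/(B_t\eta_t^2)\le\delta$. If none occurs, the preceding proof gives the claimed accuracy.

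The number of samples is at most $2T+4s^2\Sigma^2/\delta$. In the strongly monotone regime, $\eta_t$ is constant for at most $32KA$ steps and then decreases geometrically, in proportion to $\lambda_t$. Thus $\Sigma=O(1/\varepsilon)$. In the monotone regime, $T=O(1/\varepsilon)$ and $\eta_t=\Omega(\varepsilon^{3/2})$ for $t<T$. Thus $\Sigma=O(\varepsilon^{-5/2})$. ∎

**Proof of Theorem 4.** We claim that epoch $k$ ends within latent distance $r_k/2$ of $p(\lambda_k)$. In the first epoch the players minimize $h$ up to error $\tau_1$, so the claim holds from any starting profile.

Suppose that it holds for epoch $k$. By Lemma 1 and (7), $\|p(\lambda_{k+1})-p(\lambda_k)\|\le r_k/8$. Also $\lambda_{k+1}\ge\frac78\lambda_k$, so $r_{k+1}\ge(\frac78)^3r_k\ge\frac58r_k$. Epoch $k+1$ therefore starts within $r_{k+1}$ of $p(\lambda_{k+1})$, and Lemma 4 completes the induction.

Let $\lambda\le\varepsilon$ be the parameter of the final epoch, and put $p=p(\lambda)$ and $x=\chi(\hat\theta)$. The claim gives $\|x-p\|\le\bar R\lambda/2$.

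(a) Strong convexity of $h$ implies $\mathrm{diam}(\mathcal X)\le2\bar R$. The variational inequality at $p$ then gives $\langle g(p),p-z\rangle\le2\lambda\bar H\bar R$ for all $z\in\mathcal X$. Since $g$ is $2\bar L$-Lipschitz and $\bar H\le\bar L\bar R$,

$$\langle g(x),x-z\rangle\le2\lambda\bar H\bar R+(\bar H+4\bar L\bar R)\|x-p\|\le5\bar L\bar R^2\lambda.$$

By (2), this bounds the gap.

The schedule is $\lambda_{k+1}=\lambda_k(1-\lambda_k^3/(8\bar A))$, so $\lambda_k^{-3}$ grows by at least $3/(8\bar A)$ per epoch. There are thus $O(\bar A\varepsilon^{-3})$ epochs. Each has $\lambda_k\ge\frac78\varepsilon$, and so has $O(\bar K^3\varepsilon^{-3}\log(3\bar K/\varepsilon))$ rounds.

(b) Lemma 1 gives $\|p-x^*\|\le\bar R\lambda$, so $\|x-x^*\|\le2\bar R\varepsilon$. By (17) with $\bar A$ and $c=1/8$, there are $O(\bar A+\log(1/\varepsilon))$ epochs. Each has $O(\bar K^3\log(3\bar K))$ rounds.

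In both regimes, the claim about tolerances follows from (7) and $\lambda_k\ge\frac78\varepsilon$. ∎

**Proof of Theorem 5.** Identify $j\in\{0,\dots,2^q-1\}$ with its binary expansion $j_1\cdots j_q$, most significant bit first. Take orthonormal vectors $e_s$ indexed by the nonempty binary strings of length at most $q$. Define the unit vectors

$$u_j=\frac1{\sqrt q}\sum_{l=1}^qe_{j_1\cdots j_l},\qquad w_k=\frac1{\sqrt q}\sum_{l=1}^q(2k_l-1)\,e_{k_1\cdots k_{l-1}(1-k_l)}.$$

Only the first bit at which $j$ and $k$ differ contributes to their inner product. Hence $\langle u_j,w_k\rangle=\mathrm{sign}(k-j)/q$. Let $\mathcal X_1=\mathrm{conv}\{u_j\}$ and $\mathcal X_2=\mathrm{conv}\{w_k\}$, and call the $u_j$ and $w_k$ *pure strategies*.

Choose a countable dense subset of each $\mathcal X_i$ that contains the pure strategies. Give its points independent uniform labels in $\Theta_i=[0,1]$. Let $\chi_i$ send each label to its point, and every other number to the pure strategy of index $0$.

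Suppose that a belief is supported on pure strategies with largest index $k<2^q-1$. The oracle then returns the label of index $k+1$, which attains the least possible loss $-1/q$. On any other belief, it returns the label of some optimal pure strategy.

We argue by induction over the queries. Conditionally on the history, the labels not yet returned remain independent and uniform. Almost surely, the algorithm therefore never names one of them. So each oracle call raises the largest index that it has reached by at most one.

Its output thus represents two pure strategies with indices at most $2^q-2$. Each player can obtain loss $-1/q$ by switching to index $2^q-1$. Since the two losses sum to zero, the gap is $2/q$. ∎

## References

1. E. V. Vlatakis-Gkaragkounis, L. Flokas, G. Piliouras. Poincaré recurrence, cycles and spurious equilibria in gradient-descent-ascent for non-convex non-concave zero-sum games. NeurIPS, 2019.
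2. E. V. Vlatakis-Gkaragkounis, L. Flokas, G. Piliouras. Solving min-max optimization with hidden structure via gradient descent ascent. NeurIPS, 2021.
3. A. Mladenovic, I. Sakos, G. Gidel, G. Piliouras. Generalized natural gradient flows in hidden convex-concave games and GANs. ICLR, 2022.
4. I. Sakos, E. V. Vlatakis-Gkaragkounis, P. Mertikopoulos, G. Piliouras. Exploiting hidden structures in non-convex games for convergence to Nash equilibrium. NeurIPS, 2023. arXiv:2312.16609.
5. R. D'Orazio, D. Vucetic, Z. Liu, J. L. Kim, I. Mitliagkas, G. Gidel. Solving hidden monotone variational inequalities with surrogate losses. ICLR, 2025.
6. I. Fatkhullin, N. He, Y. Hu. Stochastic optimization under hidden convexity. arXiv:2401.00108.
7. J. Yang, N. Kiyavash, N. He. Global convergence and variance reduction for a class of nonconvex-nonconcave minimax problems. NeurIPS, 2020.
8. F. Kalogiannis, E. V. Vlatakis-Gkaragkounis, I. Gemp, G. Piliouras. Solving zero-sum convex Markov games. arXiv:2506.16120.
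9. D. Patel, E. V. Vlatakis-Gkaragkounis. Solving neural min-max games: the role of architecture, initialization & dynamics. NeurIPS, 2025.
10. Y. Chao, J. Etesami. Global convergence to Nash equilibrium in nonconvex general-sum games under the $n$-sided PL condition. arXiv:2602.11835.
11. U. Ghai, Z. Lu, E. Hazan. Non-convex online learning via algorithmic equivalence. NeurIPS, 2022.
12. A. Barakat, A. Kontogiannis, V. Pollatos, I. Panageas, A. Varvitsiotis. Online learning on hidden-convex losses via algorithmic equivalence: optimal regret, geometric barrier, and bandit feedback. arXiv:2605.26373.
13. J. C. Harsanyi, R. Selten. *A General Theory of Equilibrium Selection in Games.* MIT Press, 1988.
14. T. Yoon, E. K. Ryu. Accelerated algorithms for smooth convex-concave minimax problems with $O(1/k^2)$ rate on squared gradient norm. ICML, 2021.
15. Z. Chen. A unifying view of anchoring via operator-side Tikhonov regularization. arXiv:2605.30905.
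16. Y. Cai, A. Oikonomou, W. Zheng. Accelerated algorithms for constrained nonconvex-nonconcave min-max optimization and comonotone inclusion. ICML, 2024.
17. Q. Tran-Dinh. Extragradient-type methods with $O(1/k)$ last-iterate convergence rates for co-hypomonotone inclusions. arXiv:2302.04099.
18. A. Ghosh. Continuous best-response dynamics in concave games. arXiv:2612.39751.
19. F. Facchinei, J.-S. Pang. *Finite-Dimensional Variational Inequalities and Complementarity Problems.* Springer, 2003.
20. J. Zhang, M. Hong, S. Zhang. On lower iteration complexity bounds for the convex concave saddle point problems. *Mathematical Programming*, 2022.
21. E. Hazan, T. Koren. The computational power of optimization in online learning. STOC, 2016.
22. B. H. Zhang, T. Sandholm. Exponential lower bounds on the double oracle algorithm in zero-sum games. arXiv:2405.06797.
23. B. Gao, L. Pavel. Continuous-time discounted mirror-descent dynamics in monotone concave games. arXiv:1912.03460.
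24. P. Mertikopoulos, Z. Zhou. Learning in games with continuous action sets and unknown payoff functions. *Mathematical Programming*, 2019.
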